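\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Performance of Optimum Combining in a Poisson Field of Interferers and Arbitrary Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper derives the exact outage probability of optimum combining in a Poisson field of interferers, with no assumption on the form of the fading. The channel vectors may be Rician, Nakagami, line-of-sight or correlated, and their law may depend on the transmitter position. The known expression for independent Rayleigh fading is a special case, and it holds for all isotropic interference. We then ask whether Rayleigh interference is the worst case, under power-law path loss and for a Rayleigh desired link. With $L$ antennas and path-loss exponent $\alpha$, we prove this exactly for $L\le 1+\sqrt{2\alpha}$, and for every $L$ up to an additive error $5L^{-1/6}$. For every $L$, it also holds once the density in the Rayleigh expression is multiplied by $1.45$. As an application, we obtain the first two asymptotic terms of the worst-case contention density.
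\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} antenna array can be used both to collect signal energy and to cancel interference. Among linear receivers, the best compromise is reached by optimum combining, also called minimum mean square error (MMSE) combining. It maximizes the signal-to-interference-plus-noise ratio (SINR). Its performance in a decentralized network depends on the positions of the interferers and on the directions of their channel vectors. Stochastic geometry handles the positions well. The directions are usually taken to be uniform, although a line of sight or a small angular spread makes them far from uniform. In this paper, we remove this assumption.

\subsection{Problem statement and contribution}

Consider $L$ receive antennas, noise power $\sigma^2$, a Poisson field of interferers with density $\lambda$, and a path-loss exponent $\alpha>2$. Put $\delta=2/\alpha$ and
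\[
G_k(x)=1-e^{-x}\sum_{i=0}^{k-1}\frac{x^i}{i!}.
\]
For independent and identically distributed (i.i.d.) Rayleigh channel coefficients, Ben Sik Ali, Cardinal and Gagnon \cite{ali} proved that the outage probability at the normalized threshold $\gamma$ is
\begin{equation}\label{old}
F(\gamma)=G_L(\lambda\Delta_0\gamma^{\delta}+\sigma^2\gamma),\qquad \Delta_0=\pi\Gamma(1+\delta)\Gamma(1-\delta).
\end{equation}
This was extended to non-homogeneous, clustered and doubly stochastic networks in \cite{zhu,zhu2}. Transmitters with several streams are treated in \cite{louie,veetil}; we do not consider them here. Linear growth of the admissible density with $L$ is shown in \cite{jindal}. All these analyses rely on Rayleigh fading. For a fixed number of Rician interferers, \cite{srinivasan} obtains Laplace transforms of the SINR and an approximate outage probability. To our knowledge, no exact outage probability is available for a Poisson field with general fading.

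Our main result, Theorem~\ref{main}, gives this probability for any Poisson process of interfering channel vectors and any law of the desired channel. The interference enters only through one scalar function and one matrix function, both linear in the intensity of the process.

We then use this expression to compare fading laws. Theorem~\ref{worst} shows that, for a Rayleigh desired link, the outage probability under any interference fading is at most \eqref{old} for small arrays, and at most \eqref{old} plus a vanishing error for large ones. It also gives explicit guarantees for every $L$. We conjecture that the error term can always be dropped, but we do not prove this.

\subsection{Organization of the paper}

Section II describes the model, and Section III derives the outage probability. Section IV treats the worst-case fading and its application to the contention density. Section V contains examples, and Section VI concludes. The longer proofs needed in Section IV are in the appendices.

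\section{System Model}

\subsection{Network and channel model}

The receiver is at the origin, and each transmitter has one antenna. The channel vectors $h_1,h_2,\ldots$ of the interferers include path loss and transmit power. They form a Poisson point process on $\C^L\setminus\{0\}$ whose intensity measure $\mu$ satisfies only
\begin{equation}\label{integ}
\int\min(1,|h|^2)\,\mu(\dd h)<\infty .
\end{equation}
This is the condition for the total received power to be finite. By the marking and mapping theorems \cite{last}, the model covers any Poisson process of positions, any path-loss function, and any fading that is independent between interferers given their positions.

The \emph{power-law model} is the following special case. The positions $X_k$ form a homogeneous process of density $\lambda$ in the plane, and $h_k=|X_k|^{-\alpha/2}g_k$. The $g_k$ are i.i.d. copies of an arbitrary random vector $g$ with $0<\E|g|^{2\delta}<\infty$.

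The desired channel is $d_r^{-\alpha/2}c$, where $d_r$ is the link distance and $c\in\C^L$ is independent of the interferers.

\subsection{Interference expression under antenna array processing}

Let $^*$ denote the conjugate transpose. The covariance of the interference plus noise is
\[
R=\sigma^2I+\sum_k h_kh_k^*,\qquad \sigma^2\ge0 .
\]
The SINR after optimum combining is $d_r^{-\alpha}Y$, where
\begin{equation}\label{Y}
Y=\sup_{x\in\C^L}\frac{|x^*c|^2}{x^*Rx}=c^*R^{-1}c .
\end{equation}
We set $Y=\infty$ if $c$ is outside the range of $R$. For an SINR threshold $\beta>0$, the outage probability is $F(\gamma)=\Prob(Y\le\gamma)$ with $\gamma=\beta d_r^\alpha$.

The matrix $R$ is almost surely (a.s.) invertible if $\sigma^2>0$. The same holds if $\mu$ gives infinite mass to the complement of every hyperplane. Indeed, the process splits into $L$ independent processes of intensity $\mu/L$, and each of them supplies a new direction.

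We write $n=L-1$ and $(x)_p=x(x-1)\cdots(x-p+1)$. The vector $u$ is always uniform on the unit sphere of the space under consideration. For a Hermitian matrix $M$, we denote by $M_V$ its compression to a subspace $V$, and by $e_k(M)$ the $k$th elementary symmetric function of its eigenvalues. Finally, $Y_V$ is the supremum in \eqref{Y} over $x\in V$, with $Y_{\{0\}}=0$.

\section{Outage Probability Derivation}

\subsection{Related results}

The proof of \eqref{old} starts from the formula of Gao, Smith and Clark \cite{gao} for the SINR distribution given the interferer powers. That formula has already been averaged over Gaussian interference vectors, so it cannot be used here. We condition on $R$ instead, and write the outage probability in terms of the product $e^{-z^*Rz}\det R$. The mean of this product can be computed for every Poisson process.

The computation uses the Cauchy--Binet formula. If $m$ is a measure with a finite second moment and $Q(v_1,\ldots,v_j)$ is the Gram matrix of $v_1,\ldots,v_j$, then
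\begin{equation}\label{CB}
e_j\Big(\int vv^*\,m(\dd v)\Big)=\frac1{j!}\int\det Q(v_1,\ldots,v_j)\,m(\dd v_1)\cdots m(\dd v_j).
\end{equation}
A known consequence is that the determinant of a Poisson sum of rank-one matrices commutes with expectation; see, e.g., \cite{derezinski}.

\subsection{Outage probability expression}

For $z\in\C^L$, define
\begin{align}
\psi(z)&=\sigma^2|z|^2+\int\big(1-e^{-|h^*z|^2}\big)\,\mu(\dd h),\label{psi}\\
A(z)&=\sigma^2I+\int hh^*\,e^{-|h^*z|^2}\,\mu(\dd h).\label{A}
\end{align}
For $t>0$, the quantity $|h|^2\E e^{-t|h^*u|^2}$ is at most a constant times $\min(1,|h|^2)$. Hence $A$ is finite almost everywhere on each sphere $|z|^2=t$.

\begin{theorem}\label{main}
Let $\mu$ satisfy \eqref{integ}, and put $f(z)=\pi^{-L}e^{-\psi(z)}\det A(z)$.

(a) If $c\sim\CN(0,I)$, then
\begin{align}
F(\gamma)&=\int_{|z|^2\le\gamma}f(z)\,\dd z\label{ball}\\
&=1-\sum_{k=0}^{L-1}\frac{(L-1-k)!}{(L-1)!}\,\gamma^k\,
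\E\Big[e^{-\psi(\sqrt\gamma u)}\,e_k\big(A(\sqrt\gamma u)_{u^\perp}\big)\Big].\label{sum}
\end{align}

(b) Suppose that $R$ is a.s. invertible. Then $f$ is a probability density. Let $Z$ have density $f$ and be independent of $c$. For any law of $c$ with $c\neq0$ a.s.,
\begin{equation}\label{lap}
\E e^{-s/Y}=\Prob(|c^*Z|^2>s),\qquad s\geq0,
\end{equation}
and at every continuity point of $F$,
\begin{equation}\label{gp}
F(\gamma)=\frac12-\frac1\pi\int_0^\infty\operatorname{Im}\left[\frac{\gamma^{-\ii t}\,\E|c^*Z|^{2\ii t}}{\Gamma(1+\ii t)}\right]\frac{\dd t}{t},
\end{equation}
where the integral is improper. If $c\sim\CN(0,C)$, this simplifies to $F(\gamma)=\int_{z^*Cz\le\gamma}f(z)\,\dd z$.
\end{theorem}

\begin{IEEEproof}
\emph{Step 1: averaging over the network.} We claim that, for every subspace $V$ and every $z$ at which $A(z)$ is finite,
\begin{equation}\label{key}
\E\big[e^{-z^*Rz}\det R_V\big]=e^{-\psi(z)}\det A(z)_V .
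\end{equation}
The Laplace functional of the process gives $\E e^{-z^*Rz}=e^{-\psi(z)}$. It also shows that, under the probability measure with density $e^{\psi(z)-z^*Rz}$, the process is Poisson with intensity $e^{-|h^*z|^2}\mu(\dd h)$. We work under this measure.

Let $v_k$ be the projection of $h_k$ on $V$, and let $d=\dim V$. Then
\[
\det R_V=\sum_{j=0}^d\sigma^{2(d-j)}e_j\Big(\sum_kv_kv_k^*\Big).
\]
By \eqref{CB}, each $e_j$ is a sum of nonnegative Gram determinants, and these vanish when an index is repeated. The multivariate Mecke formula \cite{last} turns the mean of a sum over distinct indices into the integral against the product intensity. Applying \eqref{CB} to the intensity, we find that the mean of $\det R_V$ is $\det A(z)_V$. This proves \eqref{key}.

\emph{Step 2: the integral form.} Fix an invertible $R$ and let $c\sim\CN(0,I)$. The vector $R^{-1/2}c$ has squared norm $Y$ and density $\pi^{-L}e^{-z^*Rz}\det R$. Therefore
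\begin{equation}\label{cond}
\Prob(Y\le\gamma\mid R)=\pi^{-L}\int_{|z|^2\le\gamma}e^{-z^*Rz}\det R\,\dd z .
\end{equation}
If $R$ is singular, both sides are zero. Averaging with \eqref{key} gives \eqref{ball}.

\emph{Step 3: the gain of one antenna.} Fix a positive semidefinite $R$ on $\C^{k+1}$. Let $c\sim\CN(0,I)$, and let $V=v^\perp$ with $v$ uniform on the sphere. We show that
\begin{equation}\label{one}
\Prob(Y_V\le\gamma)-\Prob(Y\le\gamma)=\frac{\gamma^k}{k!}\,\E\big[e^{-\gamma u^*Ru}\det R_{u^\perp}\big].
\end{equation}
By \eqref{cond}, both sides are continuous in $R$ and $\gamma$. So we may take $R$ invertible and compare Laplace transforms in $\gamma$ at $s>0$.

Put $M=R+sI$. We have $\E e^{-sY}=\det R/\det M$ and $\det R_{v^\perp}=(v^*R^{-1}v)\det R$. Since $R^{-1}-M^{-1}=sR^{-1}M^{-1}$, the left side has transform
\[
\frac{\det R}{s\det M}\,\E\left[\frac{v^*R^{-1}v}{v^*M^{-1}v}-1\right]
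=\frac{\det R}{\det M}\,\E\left[\frac{v^*R^{-1}M^{-1}v}{v^*M^{-1}v}\right].
\]
The right side has transform $\det R\;\E[u^*R^{-1}u\,(u^*Mu)^{-k-1}]$. These are equal, because the direction of $M^{-1/2}v$ has density $(u^*Mu)^{-k-1}\det M$ with respect to the uniform law.

\emph{Step 4: the finite sum.} Take an independent uniformly random flag $V_1\subset\cdots\subset V_L=\C^L$ with $\dim V_k=k$. Define
\begin{equation}\label{K}
K=\#\{1\le k\le L:\ Y_{V_k}\le\gamma\}.
\end{equation}
Since $Y_{V_k}$ increases with $k$, we have $F(\gamma)=\Prob(K=L)$. For $k\le n$, apply \eqref{one} in $V_{k+1}$ and then \eqref{key}. This gives
\begin{equation}\label{pk}
\Prob(K=k)=\frac{\gamma^k}{k!}\,\E\big[e^{-\psi(\sqrt\gamma u)}\det A(\sqrt\gamma u)_U\big],
\end{equation}
where $U$ is a uniform $k$-dimensional subspace of $u^\perp$. An elementary symmetric function is a sum of principal minors, so the average of $\det A_U$ over $U$ is $e_k(A_{u^\perp})/\binom nk$. Summing over $k$ proves \eqref{sum}.

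\emph{Step 5: an arbitrary desired channel.} Given $R$, draw $Z\sim\CN(0,R^{-1})$ independently of $c$. By \eqref{key}, $Z$ has density $f$. Given $(R,c)$, the scalar $c^*Z$ has law $\CN(0,Y)$. Thus $|c^*Z|^2$ is $Y$ times an independent unit exponential variable. This gives \eqref{lap} and $\E|c^*Z|^{2\ii t}=\Gamma(1+\ii t)\E Y^{\ii t}$. Equation \eqref{gp} is the Gil-Pelaez inversion formula \cite{gil} for $\log Y$.

If $c\sim\CN(0,C)$, then given $R$ the variables $Y$ and $Z^*CZ$ are Gaussian quadratic forms with the same eigenvalues, those of $CR^{-1}$. They therefore have the same law.
\end{IEEEproof}

\section{Discussion and Application}

Throughout this section, $c\sim\CN(0,I)$.

\subsection{Isotropic interference}

\begin{corollary}\label{iso}
If $\mu$ is invariant under unitary transformations, then $F(\gamma)=G_L(\psi(z))$ for any $z$ with $|z|^2=\gamma$.
\end{corollary}

\begin{IEEEproof}
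The case $L=1$ is immediate from \eqref{sum}. For $L\ge2$, invariance makes $A(\sqrt\gamma u)_{u^\perp}$ a multiple of the identity. The variable $x=|h^*u|^2/|h|^2$ has density $n(1-x)^{n-1}$ on $[0,1]$. With $t=\gamma|h|^2$, integration by parts gives
\[
\frac1n\E\big[t(1-x)e^{-tx}\big]=\int_0^1t(1-x)^ne^{-tx}\dd x=\E\big[1-e^{-tx}\big].
\]
Integrating against $\mu$ yields $\gamma A_{u^\perp}=\psi I$. The $k$th term of \eqref{sum} is then $e^{-\psi}\psi^k/k!$.
\end{IEEEproof}

For Rayleigh fading, this recovers \eqref{old} and \cite[Theorem 1]{zhu}.

\subsection{Power-law model and interference-limited regime}

We now turn to the power-law model. Put $a=1-\delta$ and $m_0=\E|u_1|^{2\delta}=\Gamma(1+\delta)\Gamma(L)/\Gamma(L+\delta)$, and define
\begin{equation}\label{Delta}
\Delta=\pi\Gamma(a)\,m_0\,\E|g|^{2\delta},\qquad \ell=\lambda\Delta\gamma^\delta,\qquad \Lambda=\ell+\sigma^2\gamma .
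\end{equation}
For $g\sim\CN(0,I)$, we have $\Delta=\Delta_0$.

Let $\nu$ be the law of $g/|g|$ under the weight $|g|^{2\delta}/\E|g|^{2\delta}$, and set
\[
w(z)=\frac1{m_0}\int|h^*z|^{2\delta}\nu(\dd h),\qquad
D(z)=\frac\delta{m_0}\int hh^*|h^*z|^{-2a}\nu(\dd h).
\]
The function $w$ is bounded on the sphere and positive almost everywhere. It satisfies $\E w(u)=1$ and $u^*D(u)u=\delta w(u)$. The identity $\int_{\mathbb R^2}(1-e^{-t|X|^{-\alpha}})\dd X=\pi\Gamma(a)t^\delta$ and its derivative in $t$ give
\begin{equation}\label{scal}
\psi(\sqrt\gamma u)=\sigma^2\gamma+\ell\,w(u),\qquad \gamma A(\sqrt\gamma u)=\sigma^2\gamma I+\ell\,D(u).
\end{equation}
By Corollary~\ref{iso}, every isotropic fading law has $F=G_L(\Lambda)$.

For $1\le k\le L$, let $V$ be a uniform $k$-dimensional subspace containing $u$. Define a random variable $\xi_k\ge0$ by
\begin{equation}\label{xi}
\Prob(\xi_k>x)=\E\left[\mathbf 1\{w(u)>x\}\,\frac{\det D(u)_V}{\delta\,w(u)^k}\right],\qquad x\ge0 .
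\end{equation}
Its law does not depend on $\lambda$, $\gamma$ or $\sigma^2$, and $\xi_1$ has the law of $w(u)$.

\begin{proposition}\label{prop}
Equation \eqref{xi} defines a probability law, and the following hold.

(a) Let $K_0$ be the variable \eqref{K} for $\sigma^2=0$. Then $\Prob(K_0\ge k)=\E G_k(\ell\xi_k)$.

(b) For any $\sigma^2$, we have $F(\gamma)=\Prob(K_0+N\ge L)$, where $N$ is an independent Poisson variable of mean $\sigma^2\gamma$.

(c) For all $x\ge0$ and $k<L$, we have $\Prob(\xi_{k+1}>x)\le\Prob(\xi_k>x)$.
\end{proposition}

The proof is in Appendix A. Write
\[
\kappa_p=\E\,\xi_p^{\,p},\qquad 1\le p\le L .
\]
Without noise, $F=\E G_L(\ell\xi_L)$. Thus an arbitrary fading law acts exactly like isotropic fading with the random density $\lambda\xi_L$. In particular, $F\sim\kappa_L\ell^L/L!$ as $\ell\to0$ whenever $g$ is not confined to a hyperplane. The diversity order is then $L\delta$, whatever the fading.

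\subsection{Worst-case fading}

We compare each fading law with Rayleigh fading having the same $\Delta$, that is, the same moment $\E|g|^{2\delta}$.

\begin{theorem}\label{worst}
In the power-law model, the following hold for every law of $g$ and all $\lambda,\gamma>0$ and $\sigma^2\ge0$.

(a) If $L\le1+\sqrt{2\alpha}$, and so always if $L\le3$, then $F\le G_L(\Lambda)$.

(b) For every $L$, \ $F\le G_L(\Lambda)+5L^{-1/6}$.

(c) For every $L$, \ $F\le G_L(\delta^{-\delta}\ell+\sigma^2\gamma)$, where $\delta^{-\delta}\le e^{1/e}<1.45$.

(d) If $\Lambda\le L$, then $F\le\exp\big(-(\sqrt L-\sqrt\Lambda)^2\big)$.

(e) For every $L$, the mean SINR is at least its Rayleigh value. The same is true of the ergodic rate $\E\log(1+\mathrm{SINR})$ if $\sigma^2=0$ or $\alpha\le4$.
\end{theorem}

Part (b) is of asymptotic interest, while (c) and (d) are useful for arrays of practical size. The proof rests on the following estimates, established in Appendix B.

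\begin{lemma}\label{mom}
For $1\le p\le L$:

(i) $\kappa_p\le1$ if $n^2\delta\le4$;

(ii) $\kappa_p\le\delta^{-\delta p}$;

(iii) $\kappa_p\le L^p/(L)_p$;

(iv) $\kappa_p\le e^4$ if $L\ge8$ and $p\le L^{2/3}$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{worst}]
Put $q_k=\Prob(K_0\ge k)=\E G_k(\ell\xi_k)$. By Proposition~\ref{prop}(b),
\begin{equation}\label{conv}
F=\Prob(N\ge L)+\sum_{k=1}^L\Prob(N=L-k)\,q_k .
\end{equation}
If every $q_k$ is replaced by $G_k(x)$, the right side becomes $G_L(x+\sigma^2\gamma)$.

\emph{Parts (a) and (c).} The function $y\mapsto G_k(\ell y^{1/k})$ has derivative $\ell^ke^{-\ell y^{1/k}}/k!$, so it is concave. Jensen's inequality gives $q_k\le G_k(\ell\kappa_k^{1/k})$. Now apply (i) and (ii).

\emph{Part (b).} We may assume $L\ge8$, since otherwise the bound exceeds one. Let $p=\min(k,\lfloor L^{2/3}\rfloor)$. By Proposition~\ref{prop}(c) and (iv), $\E\xi_k^p\le e^4$. Hence
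\[
\E(\log\xi_k)_+\le\frac1p\E\log(1+\xi_k^p)\le\frac5p .
\]
Stirling's formula gives $yG_k'(y)\le k\cdot k^ke^{-k}/k!\le\sqrt{k/2\pi}$ for all $y>0$. It follows that $q_k\le G_k(\ell)+2\sqrt k/p$.

For $k\ge L^{1/3}$, this error is at most $4L^{-1/6}$. For $k<L^{1/3}$, we have $\Prob(N=L-k)\le(2\pi(L-k))^{-1/2}\le L^{-1/2}$. These terms together contribute at most $L^{-1/6}$ to \eqref{conv}.

\emph{Part (d).} For $k\ge p$, Proposition~\ref{prop}(c) gives $q_k\le\E G_k(\ell\xi_p)$. Comparing with a Poisson variable of mean $\ell\xi_p$, we obtain
\[
\E(K_0)_p=\sum_{k=p}^Lq_k\,[(k)_p-(k-1)_p]\le\ell^p\kappa_p .
\]
The ratio $L^j/(L)_j$ increases with $j$. So (iii) and the binomial formula for falling factorials give $\E(K_0+N)_p\le\Lambda^pL^p/(L)_p$. With $r=\sqrt{\Lambda L}$, Markov's inequality yields
\[
F\le\frac{\E(K_0+N)_p}{(L)_p}\le\prod_{i=L-p+1}^L\frac{r^2}{i^2}.
\]
Assume $\Lambda<L$, and choose $p$ so that $i$ runs over the integers in $(r,L]$. Then
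\[
\log F\le-2\int_r^L\log\frac tr\,\dd t\le-2\int_r^L\frac{t-r}L\,\dd t=-(\sqrt L-\sqrt\Lambda)^2 .
\]

\emph{Part (e).} Proposition~\ref{prop}(c) and \eqref{conv} give $F(\gamma)\le\E G_L(\sigma^2\gamma+\ell w(u))$. Let $y(x)$ solve $\sigma^2y+\lambda\Delta xy^\delta=t$, where $t$ is an independent Gamma variable of shape $L$. Then $Y$ stochastically dominates $y(w(u))$, while for Rayleigh fading $Y$ has the law of $y(1)$.

The inverse function $x(y)=(ty^{-\delta}-\sigma^2y^{a})/(\lambda\Delta)$ is decreasing and convex. Hence $y(x)$ is convex, and Jensen's inequality with $\E w(u)=1$ proves the first claim. Moreover,
\[
\lambda\Delta\,(yx''+x')=y^{-\delta-1}(\delta^2t-a^2\sigma^2y),\qquad \sigma^2y\le t .
\]
This is nonnegative if $\sigma^2=0$ or $\delta\ge1/2$. For $b>0$, it follows that $(y+1/b)x''+x'\ge0$, which says that $x$ is convex in $\log(1+by)$. The same argument then proves the second claim.
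\end{IEEEproof}

Theorem~\ref{worst} does not extend to a general $\mu$ with $\Lambda=\E\psi(\sqrt\gamma u)$. Split $\C^{2m}$ into two orthogonal halves. In the first, place a Poisson number of isotropic interferers, with mean $1.1m$ and power tending to infinity. In the second, place a dense field of weak interferers tending to white noise of level $1.1m/\gamma$. In the limit, $\E\psi=0.825L$. With probability tending to one as $m\to\infty$, the first half is completely jammed and $Y$ is close to $\gamma/1.1$. So $F\to1$, although $G_L(0.825L)\to0$.

\subsection{Application: contention density under an outage constraint}

In a single-hop ALOHA network without noise, let $\lambda_\varepsilon$ be the supremum of the densities for which $F\le\varepsilon$, where $0<\varepsilon<1$. Let $\Phi$ be the standard normal distribution function.

\begin{corollary}\label{cap}
For every fading law and every $L\ge\log(1/\varepsilon)$,
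\[
\lambda_\varepsilon\Delta\gamma^\delta\ge\Big(\sqrt L-\sqrt{\log(1/\varepsilon)}\Big)^2 .
\]
For fixed $\varepsilon$ and $L\to\infty$, the infimum over all fading laws is
\[
\inf\ \lambda_\varepsilon\Delta\gamma^\delta=L+\Phi^{-1}(\varepsilon)\sqrt L+o(\sqrt L).
\]
\end{corollary}

\begin{IEEEproof}
The first claim is Theorem~\ref{worst}(d). For the second, $G_L(L+x\sqrt L)\to\Phi(x)$ by the central limit theorem. Theorem~\ref{worst}(b) gives the lower bound, and Rayleigh fading attains it.
\end{IEEEproof}

The linear scaling found in \cite{ali,jindal} is therefore guaranteed under all interference fading, with a slope at least equal to the Rayleigh one.

\section{Examples}

\subsubsection{Rician and correlated fading}
In the power-law model, write $\psi=\sigma^2|z|^2+\psi_0$. Differentiating $|g^*z|^{2\delta}$ gives, in the sense of distributions,
\[
A_{ij}=\sigma^2I_{ij}+\frac1\delta\,\frac{\partial^2\psi_0}{\partial\bar z_i\,\partial z_j}.
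\]
So one scalar function determines the outage probability. Suppose that $g\sim\CN(b,C)$ given a pair $(b,C)$, with $C$ positive definite. The pair may be drawn at random for each interferer. With $q=z^*Cz$,
\[
\psi_0(z)=\lambda\Delta_0\,\E\big[q^\delta\,{}_1F_1(-\delta;1;-|b^*z|^2/q)\big].
\]
For $b=0$, this gives $A=\sigma^2I+\lambda\Delta_0\,\E[q^{-a}(C-a\,Czz^*C/q)]$.

\subsubsection{Ideal sectors}
Let $g$ be a uniformly chosen coordinate vector, $\sigma^2=0$ and $c\sim\CN(0,I)$. With $\eta=\lambda\pi\Gamma(a)/L$, Theorem~\ref{main} gives
\[
f(z)=\prod_{i=1}^L\frac{\eta\delta}{\pi}\,|z_i|^{-2a}e^{-\eta|z_i|^{2\delta}} .
\]
Thus $Y$ is a sum of $L$ independent Weibull variables. This agrees with a direct calculation, since the sectors are independent single-antenna links. For $L=2$ and $\alpha=4$, one finds $\kappa_2=9\pi/32<1$, in agreement with Lemma~\ref{mom}(i).

\section{Conclusion}

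We derived the outage probability of optimum combining for an arbitrary Poisson field of channel vectors and an arbitrary desired channel. For power-law path loss and a Rayleigh desired link, we showed that Rayleigh interference is the worst case for small arrays and asymptotically for large ones. We have not proved the exact inequality $F\le G_L(\Lambda)$ when $L>1+\sqrt{2\alpha}$. Without noise it is equivalent to $\kappa_L\le1$, and with noise it would follow from $\kappa_p\le1$ for all $p\le L$.

\appendices

\section{Proof of Proposition \ref{prop}}

\emph{Part (a).} Let $\sigma^2=0$, and apply \eqref{ball} in $V_k$. Use polar coordinates, \eqref{scal}, and the variable $x=\lambda\Delta|z|^{2\delta}$. This gives
\[
q_k:=\Prob(K_0\ge k)=\E\int_0^\ell\frac{x^{k-1}e^{-xw}}{(k-1)!}\,\frac{\det D_V}{\delta}\,\dd x
=\E\left[G_k(\ell w)\frac{\det D_V}{\delta w^k}\right].
\]
Letting $\ell\to\infty$ shows that the total mass in \eqref{xi} is at most one. The remaining mass is placed at $\xi_k=0$.

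\emph{Part (b).} For an $n\times n$ matrix $X$, we have $e_k(sI+X)=\sum_j\binom{n-j}{k-j}s^{k-j}e_j(X)$. Insert this in \eqref{sum} with $s=\sigma^2\gamma$, using \eqref{scal}. Since $(n-k)!\binom{n-j}{k-j}=(n-j)!/(k-j)!$, the $k$th term becomes
\[
\sum_{j\le k}\frac{e^{-s}s^{k-j}}{(k-j)!}\,\Prob(K_0=j)=\Prob(K_0+N=k).
\]

\emph{Part (c).} The statement is a form of the comparison principle for the complex Monge--Amp\`ere operator \cite{bedford}. We give a direct proof that needs no smoothness.

Let $1\le k\le n$, take $U$ as in \eqref{pk}, and put $V=U\oplus\C u$. Since $u^*Du=\delta w$, Fischer's inequality shows that
\[
J_k=\det D_U-\frac{\det D_V}{\delta w}\ge0 .
\]
Let $C_k$ be the image under $w(u)$ of the measure with density $J_k$. Then \eqref{pk} reads
\[
q_k-q_{k+1}=\E\left[e^{-\ell\xi_{k+1}}\frac{(\ell\xi_{k+1})^k}{k!}\right]+\frac{\ell^k}{k!}\int e^{-\ell x}C_k(\dd x).
\]
Because $G_k(y)=G_{k+1}(y)+e^{-y}y^k/k!$, this is
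\[
\E G_k(\ell\xi_k)-\E G_k(\ell\xi_{k+1})=\frac{\ell^k}{k!}\int e^{-\ell x}C_k(\dd x).
\]
For any $\xi\ge0$, we have $\E G_k(\ell\xi)=\frac{\ell^k}{(k-1)!}\int_0^\infty x^{k-1}e^{-\ell x}\Prob(\xi>x)\,\dd x$. The identity above holds for every $\ell>0$, so uniqueness of the Laplace transform gives
\begin{equation}\label{Ck}
C_k(\dd x)=kx^{k-1}\big[\Prob(\xi_k>x)-\Prob(\xi_{k+1}>x)\big]\dd x .
\end{equation}
The left side is a nonnegative measure, and the tail probabilities are right-continuous. This proves (c).

\section{Proof of Lemma \ref{mom}}

\subsection{Proof of (i)}

We have $\kappa_1=1$, so let $2\le p\le L$. For $k=1$ and $U=\C v$, the density in Appendix A is $J_1=|v^*Du|^2/(\delta w)$.

Each function $|h^*u|^{2\delta}$ is weakly differentiable on the sphere, with a gradient whose $L^1$ norm does not depend on the unit vector $h$. Hence $w$ has the weak gradient $\nabla w=2(I-uu^*)Du$. The average of $J_1$ over $v$ is therefore $|\nabla w|^2/(4n\delta w)$. By Proposition~\ref{prop}(c) and \eqref{Ck},
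\[
\kappa_p\le\E\xi_2^p=\E w^p-p\int x^{p-1}C_1(\dd x)=\E w^p-\frac{\E|\nabla w^{p/2}|^2}{pn\delta}.
\]
In particular, the last expectation is finite.

The function $w^{p/2}$ is even. The first nonzero eigenvalue of the Laplacian on even functions on $S^{2L-1}$ is $4L$, so $\E|\nabla w^{p/2}|^2\ge4L\operatorname{Var}(w^{p/2})$. If $n^2\delta\le4$, then $p(p-1)n\delta\le Ln^2\delta\le4L$. Thus
\[
\kappa_p\le\E w^p-(p-1)\operatorname{Var}(w^{p/2}).
\]
Finally, $\E w=1$, so H\"older's inequality and the arithmetic-geometric mean inequality give
\[
(\E w^{p/2})^2\le(\E w^p)^{\frac{p-2}{p-1}}\le\frac{1+(p-2)\E w^p}{p-1}.
\]
This says that $(p-1)\operatorname{Var}(w^{p/2})\ge\E w^p-1$. Hence $\kappa_p\le1$.

\subsection{An expression for $\kappa_p$}

Let $h_1,\ldots,h_p$ now denote i.i.d. unit vectors with law $\nu$, and let $Q$ be their Gram matrix. Let $z\sim\CN(0,I)$ be independent of them, and put $y_i=h_i^*z$. We claim that $\kappa_p=\rho_pT_p$, where
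\begin{equation}\label{rho}
\rho_p=\left(\frac{\Gamma(L+\delta)}{\Gamma(L)}\right)^p\frac{(L-p)!}{\Gamma(L-p+1+p\delta)},\qquad
T_p=\E\left[\det Q\,\prod_{i=1}^p\frac{|y_i|^{-2a}}{\Gamma(\delta)}\right].
\end{equation}
By \eqref{xi}, a uniform $p$-dimensional subspace $V$ containing $u$ satisfies $\E\det D_V=\delta\kappa_p$. For $p\le n$, the total mass of $C_p$ is $\E\det D_U-\E\xi_{p+1}^p$ by definition. By \eqref{Ck}, it is also $\kappa_p-\E\xi_{p+1}^p$. Hence $\E\det D_U=\kappa_p$.

Summing principal minors in a uniform orthonormal basis with first vector $u$, we get
\[
\E e_p(D(u))=\left[\binom np+\delta\binom n{p-1}\right]\kappa_p=\binom Lp\frac{L-ap}{L}\,\kappa_p .
\]
By homogeneity, $\E e_p(D(z))=\E e_p(D(u))\,\Gamma(L-ap)/\Gamma(L)$. On the other hand, \eqref{CB} gives $\E e_p(D(z))=(\Gamma(L+\delta)/\Gamma(L))^p\,T_p/p!$. Comparing the two expressions proves the claim.

Below, $\Psi=\Gamma'/\Gamma$. We use the standard bounds $\Gamma(L+\delta)\le L^\delta\Gamma(L)$ and, for $x>1$, $\Psi(x)\ge\log(x-1)$ and $\Psi'(x)\le1/(x-1)$. We also use
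\begin{equation}\label{mix}
|y|^{-2a}=\frac1{\Gamma(a)}\int_0^\infty t^{a-1}e^{-t|y|^2}\dd t .
\end{equation}
Put $\Sigma=\E h_1h_1^*$, which has trace one. Realizations with $\det Q=0$ do not contribute to $T_p$.

\subsection{Proof of (ii) and (iii)}

Fix the $h_i$, with $Q$ invertible. Given $y_1,\ldots,y_{i-1}$, the variable $y_i$ is Gaussian with some variance $d_i$, and $\prod_id_i=\det Q$. The conditional mean of $e^{-t|y_i|^2}$ is largest when $y_i$ is centered. By \eqref{mix}, the conditional mean of $|y_i|^{-2a}$ is therefore at most $\Gamma(\delta)d_i^{-a}$. Jensen's inequality, \eqref{CB} and Maclaurin's inequality \cite{hardy} now give
\[
T_p\le\E(\det Q)^\delta\le\big(p!\,e_p(\Sigma)\big)^\delta\le\big((L)_p/L^p\big)^\delta\le1 .
\]
With $x=L-p+1$, it follows that
\begin{align*}
\log\kappa_p&\le\delta\log(L)_p-\log\frac{\Gamma(x+p\delta)}{\Gamma(x)}
=\delta\int_0^p\big[\Psi(x+t)-\Psi(x+\delta t)\big]\dd t\\
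&\le\delta\int_0^p\log\frac{x-1+t}{x-1+\delta t}\,\dd t\le\delta p\log\frac1\delta .
\end{align*}
This is (ii).

For (iii), the derivative of $\log\rho_p$ in $\delta$ is $p[\Psi(L+\delta)-\Psi(x+p\delta)]$. It is nonnegative, since $L+\delta-x-p\delta=(p-1)a\ge0$. Hence $\kappa_p\le\rho_p$ is at most the value of $\rho_p$ at $\delta=1$, which is $L^p/(L)_p$.

\subsection{Proof of (iv)}

The hypotheses imply $p\le L/2$.

\emph{Step 1: reduction to a ratio of determinants.} Fix an invertible $Q$. Let $\theta_i=t_i/(1+t_i)$ and $\Theta=\operatorname{diag}(\theta_i)$. Then
\[
\E_z\prod_ie^{-t_i|y_i|^2}=\frac{1}{\det(I+\operatorname{diag}(t_i)Q)}=\frac{\prod_i(1+t_i)^{-1}}{\det(I+\Theta(Q-I))}.
\]
By \eqref{mix},
\[
\E_z\prod_i\frac{|y_i|^{-2a}}{\Gamma(\delta)}=\E_\theta\frac1{\det(I+\Theta(Q-I))},
\]
where the $\theta_i$ are i.i.d. Beta$(a,\delta)$ variables, with mean $a$. The determinant is positive and affine in each $\theta_i$, so its reciprocal is convex in each $\theta_i$. The expectation can only increase if the $\theta_i$ are replaced by Bernoulli variables of mean $a$. The determinant then becomes a principal minor of $Q$. By exchangeability,
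\begin{equation}\label{Tp}
T_p\le\E\,\tau(m),\qquad \tau(m)=\E\left[\frac{\det Q}{\det Q_m};\ \det Q>0\right].
\end{equation}
Here $m$ is binomial with parameters $(p,a)$, and $Q_m$ is the Gram matrix of $h_1,\ldots,h_m$.

\emph{Step 2: a bound on $\tau(m)$.} Fix $m$ and put $j=p-m$. Let $P_i$ be the orthogonal projector onto $\{h_1,\ldots,h_i\}^\perp$, and put $\Sigma_i=P_i\Sigma P_i$. The ratio in \eqref{Tp} is the Gram determinant of $P_mh_{m+1},\ldots,P_mh_p$. Thus \eqref{CB} gives $\tau(m)\le j!\,\E e_j(\Sigma_m)$.

Suppose that $j\ge1$, and condition on $h_1,\ldots,h_i$. Let $s_1,\ldots,s_L$ be the eigenvalues of $\Sigma_i$. Let $B$ have the same eigenvectors, and eigenvalues $s_r\,e_{j-1}((s_l)_{l\ne r})$. For a unit vector $v$,
\[
e_j\big((I-vv^*)\Sigma_i(I-vv^*)\big)=e_j(\Sigma_i)-v^*Bv .
\]
This follows by expanding $\det(tI+\Sigma_i)_{v^\perp}=v^*\operatorname{adj}(tI+\Sigma_i)v$ in powers of $t$.

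Take for $v$ the direction of $h'=P_ih_{i+1}$. Since $|h'|\le1$, we get $e_j(\Sigma_{i+1})\le e_j(\Sigma_i)-h'^*Bh'$, and this also holds if $h'=0$. The conditional mean of $h'h'^*$ is $\Sigma_i$. Newton's inequalities \cite{hardy} give
\[
\tr(B\Sigma_i)=e_1e_j-(j+1)e_{j+1}\ge\frac jL\,e_1e_j,
\]
where the symmetric functions are those of $\Sigma_i$. Therefore
\begin{equation}\label{super}
\E\big[e_j(\Sigma_{i+1})\mid h_1,\ldots,h_i\big]\le e_j(\Sigma_i)\Big(1-\frac jL\tr\Sigma_i\Big).
\end{equation}

Let $\zeta=1-m/L$, and note that $\tr\Sigma_i$ is nonincreasing in $i$. Iterating \eqref{super} on the events $\{\tr\Sigma_i\ge\zeta\}$ yields
\[
\E\big[e_j(\Sigma_m);\ \tr\Sigma_m\ge\zeta\big]\le\binom LjL^{-j}\Big(1-\frac{j\zeta}L\Big)^m .
\]
On the complementary event, Maclaurin's inequality gives $e_j(\Sigma_m)\le\binom LjL^{-j}\zeta^j$. Both $(1-j\zeta/L)^m$ and $\zeta^j$ are at most $e^{-jm\zeta/L}$. Also, $(L)_j/L^j\le e^{-j(j-1)/2L}$ and $j^2+2jm=p^2-m^2$. Hence
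\[
\tau(m)\le2\exp\left(-\frac{p^2-m^2}{2L}+\frac p{2L}+\frac{p^3}{L^2}\right).
\]
This is trivially true for $j=0$ as well.

\emph{Step 3: averaging over $m$.} We have $m^2\le a^2p^2+2p|m-ap|$. Hoeffding's bound $\E e^{t(m-ap)}\le e^{pt^2/8}$, used with $t=\pm p/L$, gives
\[
T_p\le4\exp\left(-\frac{(1-a^2)p^2}{2L}+\frac p{2L}+\frac{9p^3}{8L^2}\right).
\]
On the other hand, \eqref{rho} and $p\le L/2$ give
\[
\log\rho_p\le\int_0^{p\delta}\log\frac L{L-p+t}\,\dd t\le\int_0^{p\delta}\frac{p-t}{L-p}\,\dd t=\frac{(1-a^2)p^2}{2(L-p)}\le\frac{(1-a^2)p^2}{2L}+\frac{p^3}{L^2}.
\]
The terms of order $p^2/L$ cancel in the product $\rho_pT_p$. Since $p^3\le L^2$, we conclude that $\kappa_p\le4e^{1/4+17/8}<e^4$.

\end{document}
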